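\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Routing in the Faulty Hypercube: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each link of the $n$-dimensional hypercube survives with
probability $n^{-\alpha}$. Angel, Benjamini, Ofek and Wieder showed
that the number of local probes needed to find a path between two nodes
has a phase transition at $\alpha=1/2$. We give a short proof of their
theorem. The lower bound comes from one inequality for the expected
weight of the explored set, and the upper bound from one union bound
over cuts. Both bounds improve along the way. For $1/2<\alpha<1$ every
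local algorithm needs $2^{\Omega(n^{2\alpha-1}\log n)}$ probes. For
$\alpha<1/2$ fewer than $n^3$ probes suffice, so the exponent of the
polynomial need not depend on $\alpha$.
\end{abstract}

\section{Introduction}

The purpose of this note is to explain as simply as possible when a path
in a faulty hypercube can be found quickly. Let $H_n$ be the hypercube
on $\{0,1\}^n$. Declare each edge \emph{open} independently with
probability $p$, and let $H_{n,p}$ be the graph of open edges. A giant
component appears around $p=1/n$. Angel, Benjamini, Ofek and Wieder
\cite{abow} discovered that efficient local routing becomes possible
only much later, around $p=1/\sqrt n$.

Both sides of this transition are governed by the quantity $np^2$. Any
two neighbors of a vertex $x$ are joined by exactly one path of length
two that avoids $x$, and these paths are edge disjoint. The open ones
therefore define a random graph $G_{n,p^2}$ on the neighbors of $x$.
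When $np^2$ is large this graph is hard to cut, and a router can get
around faults while staying close to a shortest path. When $np^2$ is
small, a step away from the target is rarely repaid by a new step
towards it, and a weight that decays geometrically with the distance
from the target turns this into a lower bound.

\subsection{The Model}

The model is that of \cite{abow}. Let $G$ be a finite graph whose edges
are open independently with probability $p$, and let $u\ne v$ be two of
its vertices. We write $N(x)$ for the set of neighbors of $x$ in $G$,
$d(\cdot,\cdot)$ for distance in $G$, and $\{u\sim v\}$ for the event
that an open path joins $u$ to $v$.

\begin{definition}
A \emph{probe} reveals whether one edge is open. A vertex is
\emph{reached} once it is joined to $u$ by edges that were probed and
found open; initially only $u$ is reached. A \emph{local routing
algorithm} probes only edges that have a reached endpoint. It may be
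adaptive and randomized, and it finds a path when it reaches
$v$.\footnote{Letting the algorithm guess would change nothing below. A
path that contains an unprobed edge is open with conditional probability
at most $p$, which is $o(1)$ in the lower bound.}
\end{definition}

\begin{definition}
The \emph{routing complexity} $comp(A)$ is the number of probes that $A$
makes until it finds a path from $u$ to $v$. Its distribution is taken
conditionally on $\{u\sim v\}$.
\end{definition}

As in \cite{abow}, only the range in which a giant component exists is
considered. For $p=n^{-\alpha}$ this means $\alpha<1$.\footnote{Some such
restriction is necessary. If $\alpha>1$ and $u,v$ are adjacent, then
paths other than the edge $uv$ contribute at most
$p\sum_{k\ge2}(np)^k=o(p)$ to $\Pr[u\sim v]$. Given $\{u\sim v\}$, a
single probe then succeeds w.h.p.} The abbreviation w.h.p.\ means with
probability tending to $1$ as $n\to\infty$.

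\subsection{Related Work}

The only earlier proof of the transition that we know of is the original
one. Its lower bound \cite{abow} rests on a lemma about crossing a cut,
applied to a Hamming ball around $v$. This requires an enumeration of the
paths of each length inside the ball, and a further estimate when $u$
lies in the ball. Its upper bound is deduced from the work of Angel and
Benjamini \cite{ab} on metric distortion. That argument splits the
coordinates into blocks, shows that most vertices have a large open
second neighborhood, applies the second moment method to detours of
length $O(1/(1-2\alpha))$, and amplifies the success probability with
disjoint families of such detours. Vertices of large open degree play a
similar role in the study of constant $p$ by McDiarmid, Scott and Withers
\cite{msw}.

We keep two ideas from \cite{abow}: the obstacle to routing is a ball
around the target, and a good router follows a fixed shortest path. None
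of the steps listed above is used. The tools that replace them are
classical. Summing over cuts is the textbook proof that a random graph is
connected, a result that goes back to Erd\H{o}s and R\'enyi \cite{er} and
Gilbert \cite{gilbert}. Geometric weights are a standard device for
branching random walks and the contact process on trees; see
\cite{liggett}. Vertex weights are also summed along a percolation
exploration by Christoph, Morawski and Wigderson \cite{cmw}, in their
study of critical probabilities.

We quote a single result, the giant component theorem \cite{aks,bkl} (see
\cite{kriv} for a short exposition). It says that for fixed $c>1$,
w.h.p.\ $H_{n,c/n}$ has a component with $(\gamma+o(1))2^n$ vertices,
where $\gamma$ is the positive solution of $\gamma=1-e^{-c\gamma}$. For
$c=2$ we have $\gamma>3/4$. By monotonicity, if $p\ge2/n$ then w.h.p.\
some component of $H_{n,p}$ contains at least $3/4$ of the vertices. There
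is at most one such component, and by symmetry each vertex lies in it
with probability at least $3/4-o(1)$. Hence
\begin{equation}\label{eq:conn}
\Pr[u\sim v]\ge \tfrac12-o(1)\qquad\text{for } p\ge 2/n .
\end{equation}
Here, as in \cite{abow}, the giant component serves only to show that
conditioning on $\{u\sim v\}$ is harmless in the lower bound.

\subsection{Summary of Results}

\begin{theorem}\label{thm:main}
Fix $0\le\alpha<1$, let $p=n^{-\alpha}$, and let $u,v$ be any two
distinct vertices of $H_n$.
\begin{description}
\item[$(i)$] If $\alpha>1/2$, then every local routing algorithm $A$ has
$comp(A)\ge 2^{\Omega(n^{2\alpha-1}\log n)}$ w.h.p.
\item[$(ii)$] There is a local routing algorithm $A$, not depending on
$\alpha$, such that for $\alpha<1/2$ and $n\ge n_0(\alpha)$,
\[
\Pr[comp(A)<n^3]\;\ge\;1-5n\exp(-n^{1-\alpha})
\;\ge\;1-\exp(-\tfrac12 n^{1-\alpha}).
\]
\end{description}
\end{theorem}

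This contains the main theorem of \cite{abow} (Theorem~3 in the arXiv
version). The lower bound stated there is $2^{\Omega(n^\beta)}$ for
$0<\beta<\alpha-1/2$, and it follows from $(i)$ because
$2\alpha-1>2\beta$. The upper bound stated there is $n^{k(\alpha)}$ with
probability $1-\exp(-cn^{1-\alpha})$. The original proof gives
$k=O(1/(1-2\alpha))$, and its authors ask how $k$ really depends on
$\alpha$. Part $(ii)$ shows that it stays bounded.

Section~\ref{sec:lemma} proves a lower bound lemma for general graphs.
Section~\ref{sec:cube} proves the two parts of the theorem, and
Section~\ref{sec:open} lists two questions.

\section{The Weight Lemma}\label{sec:lemma}

Give every vertex a weight, and think of the algorithm as collecting the
weight of each vertex it reaches. However cleverly a probe is chosen, it
collects on average at most $p$ times the weight of its far end. Suppose
that all the probes out of a vertex are together worth at most half the
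weight of that vertex. Then probes of this kind can at most double the
weight obtained in other ways.

\begin{lemma}\label{lem:weight}
Let $w$ be a nonnegative function on the vertices of $G$ with $w(v)=1$,
and let $\eta\ge0$. Assume that every vertex $x$ satisfies at least one of
\[
\text{\rm(a)}\quad p\sum_{y\in N(x)}w(y)\le\tfrac12 w(x),
\qquad\qquad
\text{\rm(b)}\quad w(y)\le\eta\ \text{ for all } y\in N(x).
\]
Then for every $t\ge 0$, the unconditional probability that a local
routing algorithm reaches $v$ within $t$ probes is at most
$2w(u)+2t\eta$.
\end{lemma}

\begin{proof}
Fix the random choices of the algorithm, assume that it never repeats a
probe, and stop it after at most $t$ probes. Write the $s$-th probed edge
as $x_sy_s$, where $x_s$ was already reached. Let $R$ be the final set of
reached vertices, and let $w(R)=\sum_{x\in R}w(x)$.

Every vertex of $R$ other than $u$ is the endpoint $y_s$ of a probe that
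found an open edge. The earlier answers determine whether the $s$-th
probe is made, as well as the pair $(x_s,y_s)$. Given these answers, the
edge is open with probability $p$. Therefore
\[
\E\, w(R)\le w(u)+\E\sum_s p\,w(y_s).
\]
Group the terms of the sum by the vertex $x_s\in R$. If $x$ satisfies
(a), the terms with $x_s=x$ add up to at most $w(x)/2$. Every other term
is at most $\eta$, by (b). Thus
\[
\E\, w(R)\le w(u)+\tfrac12\,\E\, w(R)+t\eta .
\]
Since $w(v)=1$, we get $\Pr[v\in R]\le\E\, w(R)\le 2w(u)+2t\eta$.
\end{proof}

\section{Hypercube --- The Two Bounds}\label{sec:cube}

\subsection{The Lower Bound}

We choose the weight so that (a) holds in a ball around $v$ and (b) holds
outside it.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put
\[
\lambda=\frac1{4np}<1,\qquad
\ell=\Big\lfloor\frac1{16np^2}\Big\rfloor,\qquad
w(x)=\lambda^{d(x,v)},\qquad \eta=\lambda^\ell .
\]
If $d(x,v)\le\ell$, then at most $\ell$ neighbors of $x$ are one step
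closer to $v$, and the others, at most $n$ in number, are one step
farther. So $x$ satisfies (a):
\[
p\sum_{y\in N(x)}w(y)\le\Big(\frac{p\ell}{\lambda}+pn\lambda\Big)w(x)
\le\Big(\frac14+\frac14\Big)w(x).
\]
If $d(x,v)>\ell$, then every neighbor of $x$ is at distance at least
$\ell$ from $v$, so $x$ satisfies (b).

Apply Lemma~\ref{lem:weight} with
\[
t=\lambda^{1-\ell}=(4n^{1-\alpha})^{\ell-1}
 =2^{\Omega(n^{2\alpha-1}\log n)} .
\]
Since $u\ne v$ we have $w(u)\le\lambda$. Hence $v$ is reached within $t$
probes with probability at most $4\lambda=n^{\alpha-1}$. By
\eqref{eq:conn}, $\Pr[comp(A)\le t]\le(2+o(1))\,n^{\alpha-1}\to0$.
\end{proof}

\subsection{The Upper Bound}

Two adjacent vertices are joined by $n$ edge disjoint paths of length at
most three, so separating them takes a closed edge on each path. There
are many ways to choose these edges. However, almost every choice also
forces a cut in one of two random graphs $G_{n-1,p^2}$, and such cuts are
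very unlikely.

\begin{lemma}\label{lem:cut}
Let $p=n^{-\alpha}$ with $0\le\alpha<1/2$, and let $n\ge n_0(\alpha)$. Let
$x,y$ be adjacent in $H_n$, and let $F$ be the set of edges with an
endpoint in $N(x)\cup N(y)$. The probability that no open path in $F$
joins $x$ to $y$ is at most $5(1-p)^n$.
\end{lemma}

\begin{proof}
Assume that $x$ and $y$ differ in coordinate $n$, and put $m=n-1$. The
indices $i,j$ range over $\{1,\dots,m\}$. Let $x_i$ be $x$ with coordinate
$i$ flipped, let $x_{ij}$ be $x$ with coordinates $i\ne j$ flipped, and
define $y_i,y_{ij}$ likewise. The paths
\[
(x,y),\qquad (x,x_i,y_i,y),\qquad (x_i,x_{ij},x_j),\qquad
(y_i,y_{ij},y_j),
\]
taken over all $i$ and all unordered pairs $\{i,j\}$, lie in $F$ and are
pairwise edge disjoint.

Let $C$ be the set of vertices joined to $x$ by an open path in $F$, and
suppose that $y\notin C$. Put $I=\{i: x_i\in C\}$ and $J=\{i: y_i\in C\}$.
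No open path in $F$ leaves $C$, so the following hold.
\begin{enumerate}
\item The edge $xy$ is closed. For each $i$, so is the edge $xx_i$ if
$i\notin I$, the edge $x_iy_i$ if $i\in I\setminus J$, and the edge $y_iy$
if $i\in I\cap J$.
\item The path $(x_i,x_{ij},x_j)$ is not open whenever $i\in I$ and
$j\notin I$.
\item The path $(y_i,y_{ij},y_j)$ is not open whenever $i\in J$ and
$j\notin J$.
\end{enumerate}
For a \emph{fixed} pair of sets $I,J$ these requirements concern disjoint
sets of edges, so they all hold with probability
\[
(1-p)^n\,(1-p^2)^{|I|(m-|I|)}\,(1-p^2)^{|J|(m-|J|)} .
\]
Summing over $I$ and $J$ gives $\Pr[y\notin C]\le(1-p)^nZ^2$, where
\[
Z=\sum_{k=0}^m\binom mk(1-p^2)^{k(m-k)}
\le 2\sum_{k\le m/2}\binom mk e^{-p^2km/2}
\le 2\big(1+e^{-p^2m/2}\big)^m .
\]
Since $p^2m=(1-o(1))n^{1-2\alpha}$ and $\alpha<1/2$, the right hand side
tends to $2$. So $Z^2\le5$ for large $n$.
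\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix a shortest path $u=u_0,u_1,\dots,u_r=v$ in $H_n$, so that
$1\le r\le n$. Let $W=N(u_0)\cup\dots\cup N(u_r)$, and let $T$ be the set
of edges with an endpoint in $W$. The algorithm has two stages, and it
stops as soon as $v$ is reached.
\begin{enumerate}
\item While some unprobed edge of $T$ has a reached endpoint, probe it.
\item Continue in the same way with all the edges of $H_n$.
\end{enumerate}
This algorithm is local, makes no use of $\alpha$, and finds a path
whenever one exists.

The vertices $u_{s-2}$ and $u_s$ have two common neighbors. So for $n\ge3$
we have $|W|\le 2n+(r-1)(n-2)<n^2$, and the first stage makes at most
$|T|<n^3$ probes. It reaches $v$ if every $u_{s-1}$ is joined to $u_s$ by
an open path in $T$. By Lemma~\ref{lem:cut}, this event has probability at
least
\[
1-5n(1-p)^n\ge 1-5n\exp(-n^{1-\alpha}).
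\]
The event is contained in $\{u\sim v\}$, so conditioning on $\{u\sim v\}$
can only increase its probability.
\end{proof}

\paragraph{Remark:} Lemma~\ref{lem:cut} is sharp up to the factor $5$,
since $x$ is isolated with probability $(1-p)^n$. Its proof is short
because it controls where a detour lies rather than how long it is, and
that is enough for counting probes. The argument of \cite{ab} also bounds
the length of the detours, which is needed for the distortion theorem
proved there.

\section{Open Questions}\label{sec:open}

A path between antipodal vertices has at least $n$ edges, so finding one
takes $\Omega(n/p)$ probes. For $\alpha<1/2$ the best exponent in
Theorem~\ref{thm:main}$(ii)$ therefore lies between $1+\alpha$ and $3$.
\begin{itemize}
\item Determine this exponent.
\end{itemize}
Lemma~\ref{lem:weight} charges each probe to a reached endpoint, so it
relies on locality. It does not address the following question from
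\cite{abow}.
\begin{itemize}
\item For $1/2<\alpha<1$, is routing still hard when the algorithm may
probe any edge of the hypercube?
\end{itemize}

\end{document}
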